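\documentclass[10pt,reqno]{amsart}
\usepackage[top=3.5cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ox}{\otimes}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}
\title[The central limit theorem for fermions]{The central limit theorem for fermions: Optimal dependence on the number of modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the rate of convergence in Hudson's central limit theorem depends on the number $m$ of modes, a question raised by Coffman, Smith and Gao. For the worst even state, the $n$-fold convolution is at trace distance of order $\min(1,m/n)$ from its Gaussian limit. Once $n$ exceeds a fixed multiple of $m$, the worst relative entropy is of order $(m/n)^2$. All constants are absolute, and nothing is assumed about the covariance.
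\end{abstract}

\maketitle

\section{Introduction}
Coffman, Smith and Gao \cite{CSG25} recently obtained a quantitative form of Hudson's central limit theorem for anticommuting observables \cite{Hud73}. The setting is as follows. We have annihilation operators $a_1,\dots,a_m$ on the Fock space $\Fc_m=\Lambda\CC^m$, and a density matrix $\rho$ which is \emph{even}, that is, commutes with the parity operator. In the graded tensor product of $n$ copies of this system the operators
\[
c_i=\frac1{\sqrt n}\sum_{\nu=1}^n a_i^{(\nu)},\qquad i=1,\dots,m,
\]
again obey the canonical anticommutation relations. The restriction of $\rho^{\ox n}$ to the algebra they generate is an even state $\rho^{\boxplus n}$ of $m$ modes, called the $n$-fold convolution of $\rho$. As $n\to\infty$ it tends to the Gaussian (quasi-free) state $\rho_G$ with the same two-point functions as $\rho$.

The estimate of \cite{CSG25} is
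\[
\|\rho^{\boxplus n}-\rho_G\|_1=O(m^{12}/n).
\]
Its authors ask for the optimal dependence on $m$, both for the trace distance and for the relative entropy $D(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma)$. Lyu and Bu \cite{LB24} independently gave a quantitative version of the theorem. They proposed the entropies of iterated convolutions as approximations to the relative entropy of non-Gaussianity, and the error of this approximation is $D(\rho^{\boxplus n}\|\rho_G)$. So the question asks how many copies of a many-body state are needed to make it Gaussian. For bosons the rate in $n$ at a fixed state is well understood \cite{BDLR21,BM23,BGM24}. For fermions that part is elementary, since $\Fc_m$ has finite dimension, and the whole difficulty lies in the uniformity.

We answer the question up to absolute constants. For all $m\ge2$ and $n\ge1$,
\begin{equation}\label{eq:intro}
\sup_\rho\|\rho^{\boxplus n}-\rho_G\|_1\asymp\min\Bigl(1,\frac mn\Bigr),\qquad
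\sup_\rho\,\min\bigl(1,D(\rho^{\boxplus n}\|\rho_G)\bigr)\asymp\min\Bigl(1,\frac{m^2}{n^2}\Bigr),
\end{equation}
where the suprema run over the even states of $m$ modes. In either sense, the central limit theorem holds uniformly in the state if and only if $m/n\to0$.

With auxiliary Grassmann variables, convolution becomes multiplication. This gives a finite expansion of $\rho^{\boxplus n}-\rho_G$ whose terms are exterior products of moments (Section \ref{sec:grass}). The general bound on the norm of an exterior product is too weak to sum this expansion. For forms of \emph{even} degree, however, the constant can essentially be replaced by its square root. We derive this from the unitarity of a rotation which mixes two copies of Fock space (Section \ref{sec:two}).

A second difficulty comes from modes which are almost empty or almost full. Take the mixture of the vacuum and the completely filled state, with weights $1-p$ and $p$. For fixed $m\ge3$ and $n$, the $\chi^2$-divergence of $\rho^{\boxplus n}$ from $\rho_G$ tends to infinity as $p\to0$. Hence the usual route through this divergence cannot give a uniform bound. We measure each term of the expansion against its own Gaussian state, in which the small occupation numbers are raised by an amount depending on the degree (Section \ref{sec:higher}). Only the leading term has to be measured against $\rho_G$ itself (Section \ref{sec:quartic}).

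In Section \ref{sec:rate} we combine these estimates and exhibit a state for which they are attained. Throughout, $C$ denotes an absolute constant which may change from line to line.

\section{Grassmann generating functions}\label{sec:grass}
For $J=\{j_1<\dots<j_s\}$ we put $a_J=a_{j_s}\cdots a_{j_1}$ and $a_J^*=(a_J)^*$. For a family of numbers $t_j$ we put $t_J=\prod_{j\in J}t_j$. We write $N_i=a_i^*a_i$ and $\ev X=\tr\rho X$. Matrix elements refer to the occupation number basis $|A\rangle$, $A\subset\{1,\dots,m\}$, and an operator is called diagonal if it is diagonal in this basis.

Bogoliubov transformations are unitarily implemented, preserve evenness, and commute with convolution and with $\rho\mapsto\rho_G$. By the normal form of a real antisymmetric matrix we may therefore assume
\begin{equation}\label{eq:normal}
\ev{a_i^*a_j}=p_i\delta_{ij},\qquad \ev{a_ia_j}=0,\qquad 0\le p_1\le\dots\le p_m\le\tfrac12 .
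\end{equation}
A mode with $p_i=0$ splits off from $\rho$, $\rho^{\boxplus n}$ and $\rho_G$ as a vacuum factor. Since our upper bounds increase with $m$, we discard such modes and assume $p_1>0$. Then
\[
G\doteq\rho_G=\tau_{p_1}\ox\dots\ox\tau_{p_m},\qquad \tau_p=(1-p)|0\rangle\langle0|+p|1\rangle\langle1| .
\]

Let $\Gc$ be the complex Grassmann algebra with generators $\xi_i,\eta_i$, $i=1,\dots,m$. We work in its graded tensor product with the algebra of the $a_i$, as in \cite[Sect.~3]{BDFR22}. The generating function of an even operator $X$ is (cf.~\cite{HWP80,CG99})
\begin{equation}\label{eq:hat}
\widehat X=\tr\bigl(X\,e^{\sum_i a_i^*\xi_i}\,e^{\sum_i\eta_ia_i}\bigr)=\sum_{|I|+|J|\text{ even}}\tr(Xa_I^*a_J)\,e_{IJ},
\qquad e_{IJ}=\xi_{i_r}\cdots\xi_{i_1}\eta_{j_1}\cdots\eta_{j_s}.
\end{equation}
The normally ordered monomials form a basis, so $X\mapsto\widehat X$ is a linear bijection from the even operators onto the even part of $\Gc$. The exponentials in \eqref{eq:hat} are products of even factors, one for each mode. Hence $\widehat{X\ox Y}=\widehat X\,\widehat Y$ for even operators on disjoint sets of modes.

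Let $M_k(X)$ be the component of $\widehat X$ of degree $2k$, and let $M_k=M_k(\rho)$. Then $M_1=\sum_ip_i\xi_i\eta_i$ and $\widehat G=e^{M_1}$, so that
\[
\widehat\rho\,e^{-M_1}=1+\sum_{k=2}^mW_k,\qquad W_k=\sum_{j=0}^k\frac{(-M_1)^j}{j!}\,M_{k-j}.
\]
The generating function of $\rho^{\boxplus n}$ is the image of that of $\rho^{\ox n}$ under the homomorphism of Grassmann algebras given by $\xi_i^{(\nu)}\mapsto\xi_i/\sqrt n$, $\eta_i^{(\nu)}\mapsto\eta_i/\sqrt n$. It therefore equals $\widehat G\,(1+\sum_kn^{-k}W_k)^n$. Sorting by degree we obtain
\begin{equation}\label{eq:expansion}
\rho^{\boxplus n}=G+\sum_{K=2}^m\delta_K,\qquad\widehat{\delta_K}=\Delta_K\widehat G,\qquad
\Delta_K=\frac1{n^K}\sum_{j=1}^{\lfloor K/2\rfloor}\binom nj\sum_{\substack{k_1+\dots+k_j=K\\ k_1,\dots,k_j\ge2}}W_{k_1}\cdots W_{k_j}.
\end{equation}

The terms will be measured in Kubo--Mori norms. Let $L(a,b)=\int_0^1a^sb^{1-s}\,ds$ be the logarithmic mean. It is symmetric, homogeneous of degree one and increasing in each argument. Jensen's inequality on $[0,1]$ and on $[\frac12,1]$ gives
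\begin{equation}\label{eq:logmean}
L(a,b)\ge\sqrt{ab},\qquad L(a,b)\ge\tfrac12a^{3/4}b^{1/4}.
\end{equation}
For a diagonal operator $R$ with entries $R_A>0$ we set
\[
\|X\|_R^2=\sum_{A,B}\frac{|X_{AB}|^2}{L(R_A,R_B)} .
\]
If $R\ge wR'$ with $w>0$, then $\|X\|_R\le w^{-1/2}\|X\|_{R'}$.

\begin{lemma}\label{lem:norms}
Let $u=\sum u_{IJ}e_{IJ}$ be homogeneous of degree $2K$, and let $\widehat X=u\,\widehat G$.
\begin{itemize}
\item[$(i)$] We have $\|X\|_G^2\le4^K\sum|u_{IJ}|^2/L(p_I,p_J)$.
\item[$(ii)$] If $p_i\le q_i\le\min(\frac12,p_i+\eps)$ for all $i$, and $R=\bigotimes_i\tau_{q_i}$, then
\[
\|X\|_R^2\le4^Ke^{4m\eps}\sum|u_{IJ}|^2(q_Iq_J)^{-1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $\bar q=1-q$ and $Z=|1\rangle\langle1|-|0\rangle\langle0|$, so that $\widehat Z=\xi\eta$ for a single mode. Put $U=I\setminus J$ and $V=J\setminus I$. On the modes in $U\cup V$, the operator $a_V^*a_U$ is a matrix unit up to sign, with generating function $\pm e_{UV}$. By multiplicativity, $e_{IJ}\widehat G$ is the generating function of
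\[
\pm\,a_V^*a_U\prod_{i\in I\cap J}Z_i\prod_{i\notin I\cup J}\tau_{p_i}.
\]
Thus $X=\sum_{U,V}a_V^*a_UY_{UV}$, where $Y_{UV}$ is a diagonal operator on the modes outside $U\cup V$. Different pairs $(U,V)$ occupy different matrix elements. Hence
\[
\|X\|_R^2=\sum_{U,V}\frac{\|Y_{UV}\|^2_{R'}}{L(q_U\bar q_V,\bar q_Uq_V)},
\]
where $R'$ is the product of the $\tau_{q_i}$ over the remaining modes. On diagonal operators, $\|\cdot\|_{R'}$ is the tensor product of the Hilbert space norms of the single modes, and these are given by
\[
\|\alpha\tau_p+\beta Z\|_{\tau_q}^2=|\alpha|^2+\frac{|\beta+\alpha(p-q)|^2}{q\bar q}.
\]
For $q=p$ we get $\|X\|_G^2=\sum|u_{IJ}|^2/L(p_I\bar p_J,\bar p_Ip_J)$, and $(i)$ follows from $\bar p_i\ge\frac12$. In the situation of $(ii)$, the one-mode form is at most $(1+4\eps)|\alpha|^2+4|\beta|^2/q$. Inequalities between positive forms pass to tensor products. Together with $L(q_U\bar q_V,\bar q_Uq_V)\ge\prod_{i\in U\cup V}\frac12\sqrt{q_i}$, this gives $(ii)$.
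\end{proof}

\section{Two copies of Fock space}\label{sec:two}
Hilbert--Schmidt norms of fermionic reduced density matrices are much smaller than their traces, as was shown by Christiansen \cite{Chr24} and Visconti \cite{Vis25}. We need a weighted version of this fact with control of the constants in all degrees.

\begin{lemma}\label{lem:rotation}
Let $\phi,\psi\in\Fc_d$ have the same definite parity. Let $t_1,\dots,t_d\ge0$ and $E=\prod_i(1+t_i^2)^{N_i/2}$. Then
\[
\sum_{I,J}t_It_J\,|\langle\phi,a_I^*a_J\psi\rangle|^2\le\langle\phi,E\phi\rangle\langle\psi,E\psi\rangle .
\]
\end{lemma}

\begin{proof}
Identify $\Lambda(\CC^d\oplus\CC^d)$ with $\Fc_d\ox\Fc_d$, and denote the annihilation operators of the second copy by $b_i$. The second quantization of $g=\bigoplus_i\left(\begin{smallmatrix}1&u_i\\v_i&1\end{smallmatrix}\right)$ is
\[
\Gamma(g)=\prod_i\bigl(1+u_ia_i^*b_i+v_ib_i^*a_i-u_iv_ia_i^*b_i^*b_ia_i\bigr)=\sum_{I,J}(-1)^{|I||J|}u_Iv_J\,a_I^*b_J^*b_Ia_J .
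\]
The first equality is checked on the four states of one pair of modes. For the second, note that the product is the normally ordered form of $\prod_i(1+u_ia_i^*b_i)\prod_j(1+v_jb_j^*a_j)$. The terms with $|I|+|J|$ odd change the parity of each factor. The remaining ones add up to
\begin{equation}\label{eq:twocopy}
\sum_{|I|+|J|\text{ even}}(-1)^{|I|}u_Iv_J\,(a_I^*a_J)\ox(a_I^*a_J)^* .
\end{equation}
Now take $u_i=-t_i$ and $v_i=t_i$. By \eqref{eq:twocopy}, the sum to be estimated is $\langle\phi\ox\psi,\Gamma(g)\,\psi\ox\phi\rangle$. The $i$th block of $g$ is $(1+t_i^2)^{1/2}$ times a rotation. Hence $\Gamma(g)=(E\ox E)^{1/2}\,O\,(E\ox E)^{1/2}$ with $O$ unitary, and the Cauchy--Schwarz inequality applies.
\end{proof}

\begin{proposition}\label{prop:wedge}
For $\alpha\in\Lambda^{2k}\CC^d$ and $\beta\in\Lambda^{2l}\CC^d$ with $k,l\ge1$,
\[
\|\alpha\wedge\beta\|^2\le\frac{(k+l)^{k+l}}{k^k\,l^l}\,\|\alpha\|^2\|\beta\|^2 .
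\]
\end{proposition}

\begin{proof}
Let $\alpha,\beta$ be unit vectors, and let $\pi:\CC^d\oplus\CC^d\to\CC^d$ be the sum map. Then $\alpha\wedge\beta=\Gamma(\pi)(\alpha\ox\beta)$, and $\pi^*\pi$ is the matrix $g$ above with $u_i=v_i=1$. By \eqref{eq:twocopy},
\[
\|\alpha\wedge\beta\|^2\le\sum_{I,J}|\langle\alpha,a_I^*a_J\alpha\rangle|\,|\langle\beta,a_I^*a_J\beta\rangle| .
\]
We apply the Cauchy--Schwarz inequality and Lemma \ref{lem:rotation}, with $t_i=t$ for $\alpha$ and $t_i=1/t$ for $\beta$. This gives the bound $(1+t^2)^k(1+t^{-2})^l$, and we choose $t^2=l/k$.
\end{proof}

\begin{remark}
According to a conjecture of Yang \cite{Yan63}, the best constant valid for all $d$ is $\binom{k+l}k$; see also \cite{IKKS04,Pair26}. The weaker statement above suffices for us.
\end{remark}

\section{Terms of higher degree}\label{sec:higher}
In this section we fix $K$ with $2\le K\le m$ and define
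\begin{equation}\label{eq:q}
\eps=\frac K{2m},\qquad\theta=\frac1{2K},\qquad q_i=\max\bigl(p_i,\ \eps^{1-\theta}p_i^{\theta}\bigr),\qquad G_K=\bigotimes_i\tau_{q_i}.
\end{equation}
Then $p_i\le q_i\le\min(\frac12,p_i+\eps)$. With $h_i=1/q_i$ we have
\begin{equation}\label{eq:ph}
p_ih_i^r\le\eps^{1-r}\qquad\text{for }1\le r\le2K .
\end{equation}
Indeed, the left hand side is $p_i^{1-r}$ if $p_i\ge\eps$, and $\eps^{1-r}(p_i/\eps)^{1-\theta r}$ otherwise. On $\Gc$ we use the norm
\[
\Bigl\|\sum u_{IJ}e_{IJ}\Bigr\|_h^2=\sum|u_{IJ}|^2(h_Ih_J)^{1/2}.
\]
This is the norm of $\Lambda\CC^{2m}$ for a suitable scalar product on the generators, so Proposition \ref{prop:wedge} applies to it.

\begin{lemma}\label{lem:moments}
For $2\le k\le K$ we have $\|M_k\|_h\le C^k\,\eps\,\bigl(m/(k\eps)\bigr)^{k/2}$.
\end{lemma}

\begin{proof}
Let $H=\sum_ih_iN_i$, and let $P,Q$ be diagonal projections on whose ranges $H\le\lambda$. We claim that
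\begin{equation}\label{eq:block}
\|M_k(Q\rho P)\|_h\le(e\lambda/k)^{k/2}\ev P^{1/2}\ev Q^{1/2}.
\end{equation}
As $\rho$ is even, it is a mixture of vector states $\psi$ of definite parity. Apply Lemma \ref{lem:rotation} to $P\psi$ and $Q\psi$, with $t_i^2=kh_i/\lambda$. On these vectors $E\le e^{kH/2\lambda}\le e^{k/2}$. Keeping only the terms of degree $2k$ gives \eqref{eq:block} for the vector state. The triangle and Cauchy--Schwarz inequalities give it for the mixture.

Let $\lambda_b=2^bk/\eps$ for $b\ge0$, and let $P_b$ be the spectral projection of $H$ for $[0,\lambda_b]$. Put $Q_0=P_0$ and $Q_b=P_b-P_{b-1}$. We split
\begin{equation}\label{eq:split}
\rho=\sum_{|a-b|\le1}Q_a\rho Q_b+\sum_{b\ge2}\bigl(Q_b\rho P_{b-2}+P_{b-2}\rho Q_b\bigr).
\end{equation}
On the range of $Q_b$ we have $\lambda_{b+1}\le\max(2\lambda_0,4H)$. By \eqref{eq:block}, the first sum therefore contributes at most
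\[
3\sum_b\Bigl(\frac{e\lambda_{b+1}}k\Bigr)^{k/2}\ev{Q_b}\le3\Bigl(\frac{2e}\eps\Bigr)^{k/2}+3\Bigl(\frac{4e}k\Bigr)^{k/2}\ev{H^{k/2}}
\]
to $\|M_k\|_h$. Since $k\ge2$, convexity and \eqref{eq:ph} give
\[
\ev{H^{k/2}}\le m^{k/2-1}\sum_ip_ih_i^{k/2}\le m^{k/2}\eps^{1-k/2}.
\]

For the second sum, suppose that $P_{b-2}\,a_I^*a_J\,Q_b|B\rangle\ne0$ with $|I|+|J|=2k$. Then $J\subset B$ and $\sum_{j\in J}h_j>\lambda_{b-1}-\lambda_{b-2}=\lambda_{b-2}$. So $B$ contains a mode $j$ with $h_j>2^{b-3}/\eps$. Let $Q_b'\le Q_b$ be the projection onto the basis vectors which contain such a mode. Then $M_k(Q_b\rho P_{b-2})=M_k(Q_b'\rho P_{b-2})$, and by \eqref{eq:ph} with $r=2k$,
\[
\ev{Q_b'}\le\sum_jp_j\,(2^{3-b}\eps h_j)^{2k}\le m\eps\,2^{2k(3-b)} .
\]
Now \eqref{eq:block} yields $\|M_k(Q_b\rho P_{b-2})\|_h\le C^k\eps^{-k/2}(m\eps)^{1/2}2^{-bk/2}$, which is summable over $b$. The adjoint terms in \eqref{eq:split} have the same norms. Altogether
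\[
\|M_k\|_h\le C^k\eps^{-k/2}\Bigl(1+(m\eps)^{1/2}+\eps\,(m/k)^{k/2}\Bigr).
\]
Finally $m\eps\ge1$ and $2\le k\le m$, so that $1+(m\eps)^{1/2}\le2m\eps\le2k\,\eps\,(m/k)^{k/2}$.
\end{proof}

\begin{proposition}\label{prop:higher}
There is an absolute constant $C_0\ge1$ such that, if $x\doteq m/n\le1$, then
\[
\|\delta_K\|_{G_K}\le C_0^K\,x^{\lceil K/2\rceil}\qquad\text{for }2\le K\le m .
\]
\end{proposition}

\begin{proof}
For $u\in\Gc$ of degree $2k\ge2$ put $[u]=k^{-k/2}\|u\|_h$. Proposition \ref{prop:wedge} says that $[uv]\le[u][v]$. Let $\gamma=C\sqrt{m/\eps}$, with $C\ge1$ the constant of Lemma \ref{lem:moments}. Then $[M_k]\le\eps\gamma^k$ for $2\le k\le K$, and
\[
[M_1]=\Bigl(\sum_ip_i^2h_i\Bigr)^{1/2}\le\sqrt m\le\sqrt\eps\,\gamma .
\]
For $2\le k\le K$, each product $M_1^jM_{k-j}$ contains either a factor $M_l$ with $l\ge2$ or at least two factors $M_1$. Hence $[W_k]\le e\,\eps\gamma^k$. The number $K$ has fewer than $2^K$ compositions, so \eqref{eq:expansion} gives
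\[
\|\Delta_K\|_h\le\Bigl(\frac{2\sqrt K\,\gamma}n\Bigr)^K\sum_{j=1}^{\lfloor K/2\rfloor}\frac{(e\,n\eps)^j}{j!}.
\]
Here $\sqrt K\,\gamma=\sqrt2\,Cm$ and $n\eps=K/(2x)$. The sum is therefore at most $x^{-\lfloor K/2\rfloor}e^{eK/2}$, and we get $\|\Delta_K\|_h\le C^Kx^{\lceil K/2\rceil}$. It remains to apply Lemma \ref{lem:norms}$(ii)$, in which $4m\eps=2K$.
\end{proof}

We shall also need that $G_K$ is not too far from $G$. This is the reason for the exponent $\theta$ in \eqref{eq:q}.

\begin{lemma}\label{lem:log}
We have $\tr G_K\log^2(e+G_K/G)\le CK^4$.
\end{lemma}

\begin{proof}
Let $\ell_i=\log(q_i/p_i)\ge0$. Then $\log(e+G_K/G)\le2+\sum_i\ell_iN_i$. If $\ell_i\ne0$, then $s=p_i/\eps<1$, $q_i=\eps s^\theta$ and $\ell_i\le\log(1/s)$. Hence $q_i\ell_i\le\eps/\theta$ and $q_i\ell_i^2\le\eps/\theta^2$. The $N_i$ are independent in the state $G_K$, so
\[
\tr G_K\Bigl(\sum_i\ell_iN_i\Bigr)^2\le\Bigl(\sum_iq_i\ell_i\Bigr)^2+\sum_iq_i\ell_i^2\le K^4+2K^3 .\qedhere
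\]
\end{proof}

\section{The quartic term}\label{sec:quartic}
In the anticommutator of a cubic operator with its adjoint, the terms of degree six cancel. This device goes back to Bell \cite{Bel62}. It underlies Erdahl's representability conditions \cite{Erd78} and Christiansen's bound on the two-body density matrix \cite{Chr24}. We use it here with weights.

\begin{lemma}\label{lem:cubic}
Let $T=\sum y_{IJ}\,a_I^*a_J$, where the sum runs over the pairs of a fixed type $(|I|,|J|)$ with $|I|+|J|=3$. Then $\ev{TT^*}\le Cm\sum|y_{IJ}|^2v_{IJ}$, with the following weights:
\begin{itemize}
\item[$(i)$] $v_{IJ}=\min(p_i,p_j)+p_k$, if one of $I,J$ is a pair $\{i,j\}$ and the other is $\{k\}$;
\item[$(ii)$] $v_{IJ}=1$, if $I=\emptyset$;
\item[$(iii)$] $v_{IJ}=\sqrt{p_j}$, if $I=\{i<j<k\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $a^*(f)=\sum_if_ia_i^*$ and let $a(f)$ be its adjoint. Both have operator norm $\|f\|$. For any operators $F_k$, the triangle inequality for $X\mapsto\ev{X^*X}^{1/2}$ gives
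\begin{equation}\label{eq:basic}
\ev{X^*X}\le\Bigl(\sum_k\|F_k\|\sqrt{p_k}\Bigr)^2\le m\sum_k\|F_k\|^2p_k\qquad\text{for }X=\sum_kF_ka_k .
\end{equation}

$(i)$ It suffices to bound $\ev{TT^*+T^*T}$ for $T=\sum_kB_k^*a_k$ with $B_k^*=\sum_{i<j}y_{ijk}\,a_i^*a_j^*$. Extend $y$ antisymmetrically in $i,j$, and let $f_{jk}=(y_{ijk})_i$ and $g_{lk}=\sum_{i<j}\overline{y_{ijl}}\,y_{ijk}$. The anticommutation relations give
\[
[B_l,B_k^*]=g_{lk}-\sum_ja^*(f_{jk})a(f_{jl})=-g_{lk}+\sum_ja(f_{jl})a^*(f_{jk}).
\]
The matrix $(g_{lk})$ is positive semidefinite. With $A_j=\sum_ka^*(f_{jk})a_k$ we thus find
\[
TT^*+T^*T=\sum_kB_k^*B_k+\sum_{k,l}a_l^*[B_l,B_k^*]a_k\le\sum_kB_k^*B_k+\sum_jA_j^*A_j .
\]
We apply \eqref{eq:basic} to $B_k=\sum_i\bigl(\sum_{j>i}\overline{y_{ijk}}\,a_j\bigr)a_i$ and to $A_j$. This bounds the expectation by $m\sum_{i<j,\,k}|y_{ijk}|^2(p_i+2p_k)$, and $p_i=\min(p_i,p_j)$ by \eqref{eq:normal}.

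$(ii)$ Let $S=\sum_{i<j<k}y_{ijk}\,a_i^*a_j^*a_k^*$. Define $B_k^*=\{a_k,S\}$ and $F_{kl}^*=[a_l,B_k^*]$. By Wick's theorem,
\[
S^*S=\sum|y_{ijk}|^2-\sum_{k<l}F_{kl}^*F_{kl}+\sum_kB_k^*B_k-SS^* .
\]
Estimating the $B_k$ as before, we get
\begin{equation}\label{eq:SS}
\ev{S^*S+SS^*}\le\sum_{i<j<k}|y_{ijk}|^2(1+3mp_j).
\end{equation}
With $T=S^*$ this proves $(ii)$.

$(iii)$ Here $T=S$. We may treat separately the triples with $p_j\ge m^{-2}$ and those with $p_j<m^{-2}$. For the former, $1+3mp_j\le4m\sqrt{p_j}$, and we use \eqref{eq:SS}. For the latter we write $S^*=\sum_{i<j}\bigl(\sum_{k>j}\overline{y_{ijk}}\,a_k\bigr)a_ja_i$. This sum has fewer than $m^2$ terms, so the argument for \eqref{eq:basic} gives $\ev{SS^*}\le m^2\sum|y_{ijk}|^2p_i$. Now $m^2p_i\le m^2p_j\le m\sqrt{p_j}$.
\end{proof}

\begin{proposition}\label{prop:quartic}
We have $\|\delta_2\|_G\le Cm/n$.
\end{proposition}

\begin{proof}
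By \eqref{eq:expansion}, $\Delta_2=(M_2-\frac12M_1^2)/n$. We use Lemma \ref{lem:norms}$(i)$. For $u=\frac12M_1^2$ the sum appearing there is $\sum_{i<j}p_ip_j\le m^2$. So it is enough to show
\begin{equation}\label{eq:fourth}
\sum_{|I|+|J|=4}\frac{|\ev{a_I^*a_J}|^2}{L(p_I,p_J)}\le Cm^2 .
\end{equation}
For $T$ as in Lemma \ref{lem:cubic} and any mode $l$ we have $|\ev{Ta_l}|^2\le p_l\ev{TT^*}$. Optimizing over the coefficients of $T$, and then summing over the four types and over $l$, we obtain
\[
\sum_{|I|+|J|=4}\ \sum_{l\in J}\frac{|\ev{a_I^*a_J}|^2}{p_l\,v_{I,J\setminus\{l\}}}\le Cm^2 .
\]
The summand in \eqref{eq:fourth} is symmetric in $I$ and $J$. Hence we only have to find, after exchanging $I$ and $J$ if necessary, an index $l\in J$ for which $w\doteq p_l\,v_{I,J\setminus\{l\}}$ is at most $4L(p_I,p_J)$. In each of the following cases this holds by \eqref{eq:logmean}.
\begin{itemize}
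\item The sizes are $0$ and $4$. Take $I=\emptyset$ and $l=\min J$. Then $w=p_l\le p_J^{1/4}$, while $p_I=1$.
\item The sizes are $2$ and $2$. Arrange $p_J\le p_I$, and let $I=\{i<j\}$, $J=\{l<k\}$. Then $w=p_lp_i+p_J\le2\sqrt{p_Ip_J}$.
\item The sets are $\{i<j<k\}$ and $\{r\}$, with $p_r\le p_i$. Take $J=\{r\}$. Then $w=p_r\sqrt{p_j}\le p_r^{3/4}(p_ip_jp_k)^{1/4}$.
\item The sets are $\{i<j<k\}$ and $\{r\}$, with $p_r>p_i$. Take $I=\{r\}$ and $l=i$. Then $w=p_ip_j+p_ip_r$, and each of the two terms is at most $p_r^{3/4}p_i^{1/4}p_j^{1/2}\le p_r^{3/4}(p_ip_jp_k)^{1/4}$.\qedhere
\end{itemize}
\end{proof}

\section{The rate of convergence}\label{sec:rate}
We can now state the precise form of \eqref{eq:intro}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every even state $\rho$ of $m$ modes satisfies
\begin{align}
\|\rho^{\boxplus n}-\rho_G\|_1&\le C\,\frac mn&&\text{for all }n\ge1,\label{eq:TV}\\
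D(\rho^{\boxplus n}\|\rho_G)&\le C\,\frac{m^2}{n^2}&&\text{for all }n\ge Cm.\label{eq:KL}
\end{align}
Conversely, for every $m\ge2$ there is an even state $\rho$ of $m$ modes such that, for all $n\ge1$,
\begin{equation}\label{eq:lower}
\|\rho^{\boxplus n}-\rho_G\|_1\ge\frac1{20}\min\Bigl(1,\frac mn\Bigr),\qquad
D(\rho^{\boxplus n}\|\rho_G)\ge\frac1{800}\min\Bigl(1,\frac{m^2}{n^2}\Bigr).
\end{equation}
\end{theorem}

We shall use Pinsker's inequality $\|\rho-\sigma\|_1^2\le2D(\rho\|\sigma)$. Together with the trivial bound $\|\rho-\sigma\|_1\le2$, it shows that \eqref{eq:KL} implies \eqref{eq:TV}. It also shows that the first inequality in \eqref{eq:lower} implies the second. The remaining two statements are proved in three parts.

\begin{proof}[First part of the proof]
We replace $G$ by a slightly larger reference operator. Assume $x=m/n\le1/(4C_0^2)$, and put
\[
w_K=C_0^Kx^{\lceil K/2\rceil},\qquad\sigma=\sum_{K=3}^mw_KG_K,\qquad R=G+\sigma .
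\]
Since $w_K\le(C_0^2x)^{\lceil K/2\rceil}$ and $C_0^2x\le\frac14$, we have
\begin{equation}\label{eq:w}
\sum_{K\ge3}\sqrt{w_K}\le4C_0^2x\le1,\qquad\sum_{K\ge3}K^4w_K\le Cx^2 .
\end{equation}
Let $X=\rho^{\boxplus n}-R=\delta_2+\sum_{K\ge3}\delta_K-\sigma$. The operator $R$ dominates $G$, $\sigma$ and each $w_KG_K$. Propositions \ref{prop:higher} and \ref{prop:quartic} therefore give
\begin{equation}\label{eq:X}
\|X\|_R\le\|\delta_2\|_G+\sum_{K\ge3}w_K^{-1/2}\|\delta_K\|_{G_K}+(\tr\sigma)^{1/2}\le Cx .
\end{equation}

The derivative of the logarithm at $R$ in the direction $X$ is the operator $X'$ with entries $X_{AB}/L(R_A,R_B)$. If $\rho^{\boxplus n}$ is invertible, operator concavity gives $\log\rho^{\boxplus n}\le\log R+X'$. Hence
\begin{equation}\label{eq:first}
\tr\rho^{\boxplus n}(\log\rho^{\boxplus n}-\log R)\le\tr(R+X)X'=\tr X+\|X\|_R^2 .
\end{equation}
By continuity this inequality holds without invertibility. As $\tr X=-\tr\sigma\le0$, its right hand side is at most $Cx^2$.

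\medskip\noindent\emph{Second part of the proof.}
We estimate the cost of changing the reference. The relative entropy $D(\rho^{\boxplus n}\|G)$ is the sum of the left hand side of \eqref{eq:first} and $\tr\rho^{\boxplus n}f$, where $f=\log(1+\sigma/G)$ is diagonal and nonnegative. By the Cauchy--Schwarz inequality on the diagonal entries,
\begin{equation}\label{eq:second}
\tr\rho^{\boxplus n}f=\tr Rf+\tr Xf\le\tr Rf+\|X\|_R\,(\tr Rf^2)^{1/2}.
\end{equation}
The function $\Phi(y)=y\log^2(e+y)$ vanishes at $0$ and has an increasing derivative on $[0,\infty)$. Considering $y\le1$ and $y\ge1$ separately, one sees that
\[
(1+y)\bigl(\log(1+y)+\log^2(1+y)\bigr)\le4\Phi(y).
\]
By \eqref{eq:w} we have $\sum_{K\ge3}w_K\le1$. Convexity of $\Phi$, Lemma \ref{lem:log} and \eqref{eq:w} now give
\[
\tr R(f+f^2)\le4\tr G\,\Phi(\sigma/G)\le4\sum_{K\ge3}w_K\tr G\,\Phi(G_K/G)\le C\sum_{K\ge3}K^4w_K\le Cx^2 .
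\]
Together with \eqref{eq:X}, this bounds \eqref{eq:second} by $Cx^2$, and \eqref{eq:KL} follows.

\medskip\noindent\emph{Third part of the proof.}
For the lower bound, let $\rho$ be the equal mixture of the vacuum and the completely filled state. Then $G=\tau_{1/2}^{\ox m}$. With $\omega=\sum_i\xi_i\eta_i$ we have $\widehat\rho=\frac12(1+e^\omega)$, so the generating function of $\rho^{\boxplus n}$ is $2^{-n}(1+e^{\omega/n})^n$. This means that
\[
\rho^{\boxplus n}=\EE\,\tau_{(1+s)/2}^{\ox m},
\]
where $s$ is the average of $n$ independent uniform signs. In particular $\EE s^2=1/n$ and $\EE s^{2j}\le(2j-1)!!\,n^{-j}$.

We test with the operator $Y=\cos\bigl(t\sum_i(2N_i-1)\bigr)$, whose norm is at most $1$. Choose $t\in(0,\frac\pi2)$ such that $\kappa=\tan t$ satisfies $\kappa^2=\min(1/m,\,n/m^2)$. Then $\cos^mt=(1+\kappa^2)^{-m/2}\ge e^{-1/2}$, and
\[
\tr(G-\rho^{\boxplus n})Y=\cos^mt\,\bigl(1-\EE\operatorname{Re}(1+i\kappa s)^m\bigr)=\cos^mt\,\sum_{j\ge1}(-1)^{j-1}\binom m{2j}\kappa^{2j}\,\EE s^{2j}.
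\]
Put $y=m^2\kappa^2/(2n)=\frac12\min(1,m/n)$. The term with $j=1$ equals $(1-1/m)\,y\ge y/2$. The term with index $j\ge2$ has modulus at most $y^j/j!$, and $e^y-1-y\le\frac3{10}y$ for $0\le y\le\frac12$. Thus
\[
\|\rho^{\boxplus n}-G\|_1\ge\frac{e^{-1/2}}5\,y\ge\frac1{20}\min\Bigl(1,\frac mn\Bigr).\qedhere
\]
\end{proof}

\begin{remark}
The rates do not improve for pure states with an even number of particles. For $m\ge4$, let $m'$ be the largest even number not exceeding $m$, and take the vector $2^{-1/2}(|\emptyset\rangle+|\{1,\dots,m'\}\rangle)$. Its restriction to the first $m'-1\ge m/2$ modes is the mixture used above. Restriction to a set of modes commutes with convolution and with $\rho\mapsto\rho_G$, and it does not increase the trace distance. So \eqref{eq:lower} holds for this vector, with the constants $1/40$ and $1/3200$.
\end{remark}

\section{Conclusions and Outlook}
The number of copies needed to bring every even state of $m$ modes within a small trace distance $\delta$ of its Gaussian limit is of order $m/\delta$. For the iterated balanced convolution of \cite{LB24}, where $n=2^k$, this means that $k=\log_2(m/\delta)+O(1)$ rounds are necessary and sufficient. For a pure input and $2^k\ge Cm$, the entropy after $k$ rounds differs from the relative entropy of non-Gaussianity by at most $Cm^24^{-k}$.

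We have not determined how large the relative entropy can be when $m$ is much larger than $n$, where uniform convergence fails. In that regime the natural quantity is the relative entropy per mode, and it would be interesting to know whether it is $O(1/n)$ for all even states. We have also made no attempt to optimize the absolute constants.

\begin{thebibliography}{BDFR22}

\bibitem[BDFR22]{BDFR22}
R.~Brunetti, M.~D\"utsch, K.~Fredenhagen and K.~Rejzner, \emph{C*-algebraic approach to interacting quantum field theory: inclusion of Fermi fields}, Lett. Math. Phys. \textbf{112} (2022), 101.

\bibitem[BDLR21]{BDLR21}
S.~Becker, N.~Datta, L.~Lami and C.~Rouz\'e, \emph{Convergence rates for the quantum central limit theorem}, Commun. Math. Phys. \textbf{383} (2021), 223--279.

\bibitem[Bel62]{Bel62}
J.~S.~Bell, \emph{On a conjecture of C.~N.~Yang}, Phys. Lett. \textbf{2} (1962), 116.

\bibitem[BGM24]{BGM24}
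S.~Beigi, M.~M.~Goodarzi and H.~Mehrabi, \emph{Optimal convergence rates in trace distance and relative entropy for the quantum central limit theorem}, arXiv:2410.21998.

\bibitem[BM23]{BM23}
S.~Beigi and H.~Mehrabi, \emph{Towards optimal convergence rates for the quantum central limit theorem}, arXiv:2310.09812.

\bibitem[CG99]{CG99}
K.~E.~Cahill and R.~J.~Glauber, \emph{Density operators for fermions}, Phys. Rev. A \textbf{59} (1999), 1538--1555.

\bibitem[Chr24]{Chr24}
M.~R.~Christiansen, \emph{Hilbert--Schmidt estimates for fermionic 2-body operators}, Commun. Math. Phys. \textbf{405} (2024), 18.

\bibitem[CSG25]{CSG25}
L.~Coffman, G.~Smith and X.~Gao, \emph{Measuring non-Gaussian magic in fermions: convolution, entropy, and the violation of Wick's theorem and the matchgate identity}, arXiv:2501.06179.

\bibitem[Erd78]{Erd78}
R.~M.~Erdahl, \emph{Representability}, Int. J. Quantum Chem. \textbf{13} (1978), 697--718.

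\bibitem[Hud73]{Hud73}
R.~L.~Hudson, \emph{A quantum-mechanical central limit theorem for anti-commuting observables}, J. Appl. Probab. \textbf{10} (1973), 502--509.

\bibitem[HWP80]{HWP80}
R.~L.~Hudson, M.~D.~Wilkinson and S.~N.~Peck, \emph{Translation-invariant integrals, and Fourier analysis on Clifford and Grassmann algebras}, J. Funct. Anal. \textbf{37} (1980), 68--87.

\bibitem[IKKS04]{IKKS04}
T.~Iwaniec, J.~Kauhanen, A.~Kravetz and C.~Scott, \emph{The Hadamard--Schwarz inequality}, J. Funct. Spaces Appl. \textbf{2} (2004), 191--215.

\bibitem[LB24]{LB24}
X.~Lyu and K.~Bu, \emph{Fermionic Gaussian testing and non-Gaussian measures via convolution}, arXiv:2409.08180.

\bibitem[Pair26]{Pair26}
\emph{A quantitative de Finetti theorem for fermion pairs}, arXiv:2612.22877.

\bibitem[Vis25]{Vis25}
F.~L.~A.~Visconti, \emph{Hilbert--Schmidt norm estimates for fermionic reduced density matrices}, preprint, 2025.

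\bibitem[Yan63]{Yan63}
C.~N.~Yang, \emph{Some properties of the reduced density matrix}, J. Math. Phys. \textbf{4} (1963), 418--419.

\end{thebibliography}
\end{document}
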